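# Branch points of finite-bending hyperbolic surfaces: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derfner, Kupferman and Maor proved that the branch points of a $W^{2,2}$ isometric immersion of a negatively curved surface are isolated, and that they obstruct approximation by $C^2$ isometric immersions. Their proof quotes the Iwaniec–Šverák factorization theorem and a continuity theorem for manifold-valued maps of finite distortion. We give a short proof that needs neither, and that also covers weak $W^{2,2}$ convergence. Its main steps are one integration by parts and the extraction of a $d$-th root.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian surface without boundary, with Gaussian curvature $K<0$. A *finite-bending immersion* is a map $f\in W^{2,2}_{\rm loc}(M;\mathbb R^3)$ with $df^Tdf=g$ almost everywhere. Let $N$ be its Gauss map.

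Suppose that $N$ is continuous and that $p$ is isolated in $N^{-1}(N(p))$. The *index* $\operatorname{ind}_pN$ is the degree $\deg(N,B,N(p))$, where $B$ is a small disc about $p$. The point $p$ is a *branch point* if $\operatorname{ind}_pN\ne-1$. Reversing the local orientation replaces $N$ by $-N$ and leaves the index unchanged, so $M$ need not be orientable.

**Theorem.** *Let $f$ be a finite-bending immersion of $(M,g)$.*

**(a)** *The Gauss map is continuous, its index is defined at every point, and the set of branch points is closed and discrete.*

**(b)** *Let $f_k$ be finite-bending immersions without branch points, for example $C^2$ isometric immersions. If $f_k\rightharpoonup f$ weakly in $W^{2,2}_{\rm loc}$, then $f$ has no branch points. In particular, an immersion with a branch point is not a $W^{2,2}$ limit of $C^2$ isometric immersions.*

### Previous results

Part (a), together with part (b) for strong limits of $C^2$ immersions, is the main theorem of Derfner, Kupferman and Maor [DKM, Theorem 1.2]. Earlier, Shearman and Venkataramani [SV] had proved non-approximability for constant curvature under a uniform $W^{2,\infty}$ bound. Kirchheim [K] had proved a related discreteness result for $W^{2,\infty}$ solutions of $\det D^2h=-1$.

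The proof in [DKM] is the only one I know. It takes continuity from Goldstein, Hajłasz and Pakzad [GHP]. It takes the rest of (a) from the Iwaniec–Šverák theorem [IS], which factors the Gauss map into a homeomorphism and a holomorphic function by solving Beltrami equations.

### What is new

Sections 2–4 prove the Theorem from textbook facts alone.

- **No factorization theorem is used.** One integration by parts shows that almost every circle misses a given fibre, and a degree count then makes the fibres discrete.
- **Branch points are isolated by taking a root.** At a point of index $d$, a planar map has a $d$-th root of degree one, and this leaves no room for nearby branching. The usual topological proof requires path lifting for open maps and the Jordan curve theorem [LP].
- **Part (b) is stronger.** It allows weak convergence and non-smooth approximants.

Section 5 contains two complements that the main proof does not use. One is a short proof of the existence theorem of [DKM]. The other shows that every finite-bending immersion is $C^1$, which answers the question in [DKM, Remark 1.3].

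### Borrowed ideas

Lemma 2 is a version of the theorem of [GHP] for the sphere; see [HV] for Gauss maps with $K>0$. It keeps the small-area idea of [GHP] and the smoothing of [SU], but integrality of the degree replaces the traces and retractions. The $\log\log$ test function in Lemma 4 comes from the theory of finite distortion [VM], [HK, Ch. 3]. The count that follows it goes back to [TY]. The root in Lemma 5 imitates the normal form of a holomorphic function. The covering argument for (b) is a shortened form of the one in [DKM].

### Standard facts

We use basic Sobolev calculus and the Brouwer degree [FG]. Let $V\subset\mathbb C=\mathbb R^2$ be bounded and open, let $w$ map $\overline V$ continuously into $\mathbb C$ or $\mathbb S^2$, and let $y\notin w(\partial V)$.

The integer $\deg(w,V,y)$ is unchanged by small uniform perturbations of $w$ and $y$. It is additive over disjoint open subsets of $V$ that together contain $w^{-1}(y)$. For a planar map on a disc it is the winding number of the boundary curve. If $w$ is smooth with Jacobian $J_w$, and $\varphi$ is continuous and vanishes near $w(\partial V)$, then
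$$
\int_V\varphi(w)\,J_w\,dx=\int\varphi(y)\deg(w,V,y)\,dy. \tag{1}
$$

We also use that a proper local homeomorphism from a surface to an open disc is a covering. Since the disc is simply connected, such a map is injective on every connected set.

## 2. Continuity of the Gauss map

We work in an oriented coordinate disc $\Omega$ that is relatively compact in a larger chart. For a map $n$ into $\mathbb S^2$, the Jacobian is $J_n=n\cdot(\partial_1n\times\partial_2n)$. The classical proof of the Gauss equation works at our regularity.

**Lemma 1.** *$N\in W^{1,2}(\Omega;\mathbb S^2)$ and $J_N=K\sqrt{\det g}$ almost everywhere.*

*Proof.* Let $E_1,E_2$ be a smooth oriented orthonormal frame. The maps $e_i=df(E_i)$ and $N=e_1\times e_2$ belong to the algebra $W^{1,2}\cap L^\infty$. Differentiating $\partial_if\cdot\partial_jf=g_{ij}$ and $N\cdot\partial_jf=0$ gives, as usual,
$$
\partial_{ij}f=\Gamma_{ij}^k\,\partial_kf-(\partial_iN\cdot\partial_jf)\,N. \tag{2}
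$$
Hence $e_2\cdot de_1$ is the smooth connection form $g(E_2,\nabla E_1)$, whose differential is $-K\,dA$. By mollification, $d(a\,db)=da\wedge db$ for $a,b\in W^{1,2}$. Expanding in the basis $e_1,e_2,N$ and using $e_i\cdot de_i=0$, we get
$$
K\,dA=\sum_{\alpha=1}^3de_1^\alpha\wedge de_2^\alpha=(N\cdot de_1)\wedge(N\cdot de_2)=(e_1\cdot dN)\wedge(e_2\cdot dN)=J_N\,dx_1\wedge dx_2.\qquad\blacksquare
$$

**Lemma 2.** *Let $n\in W^{1,2}(\Omega;\mathbb S^2)$ satisfy $J_n>0$ a.e. and $\int_\Omega J_n<2\pi$. Then $n$ has a continuous representative. For concentric discs $B_r\Subset B_R\Subset\Omega$, the set $n(B_r)$ lies in a closed spherical cap of radius*
$$
\ell=\frac{3\,\|Dn\|_{L^2(\Omega)}}{\sqrt{\log(R/r)}},
$$
*provided that $\ell<\pi/2$.*

*Proof.* By Poincaré's inequality, the value at $x$ of the $\varepsilon$-mollification of $n$ lies within $C\|Dn\|_{L^2(B_\varepsilon(x))}$ of $\mathbb S^2$. This bound tends to $0$ uniformly in $x$. Normalizing therefore gives smooth maps $n_j:\overline B_R\to\mathbb S^2$ with $n_j\to n$ in $W^{1,2}$ and a.e. In particular, $J_{n_j}\to J_n$ in $L^1$.

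Let $L_j(t)$ be the length of the closed curve $n_j|_{\partial B_t}$. By Cauchy–Schwarz,
$$
\int_r^RL_j(t)^2\,\frac{dt}{t}\le2\pi\int_{B_R}|Dn_j|^2 .
$$
Since $2\pi<9$, for large $j$ there is $t_j\in[r,R]$ with $L_j(t_j)\le\ell$. That curve stays within $\ell/2$ of each of its points. After passing to a subsequence, $t_j\to t$ and all these curves lie in the interior of one closed cap $\Sigma$ of radius $\ell$. On $\mathbb S^2\setminus\Sigma$, the degree of $n_j|_{B_{t_j}}$ is then a constant $d_j\in\mathbb Z$.

As $\ell<\pi/2$, there is a continuous $\varphi:\mathbb S^2\to[0,1]$ that vanishes exactly on $\Sigma$ and has $\int\varphi\ge2\pi$. By (1),
$$
d_j\int_{\mathbb S^2}\varphi=\int_{B_{t_j}}\varphi(n_j)J_{n_j}\ \longrightarrow\ \int_{B_t}\varphi(n)J_n\in[0,2\pi).
$$
The limit is an integer multiple of $\int\varphi$, so it is $0$. Since $J_n>0$, it follows that $n\in\Sigma$ a.e. on $B_t\supset B_r$.

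Thus the essential oscillation of $n$ on $B_r$ tends to $0$ as $r\to0$, locally uniformly in the centre. So the mollifications of $n$ converge locally uniformly, and their limit is the required representative. ∎

## 3. Planar maps with Jacobian bounded below

In this section $U\subset\mathbb C$ is a disc, and
$$
u\in W^{1,2}(U;\mathbb C)\ \text{ is bounded and continuous},\qquad J_u\ge c>0\ \text{ a.e.} \tag{H}
$$
The mollifications of $u$ converge to $u$ locally uniformly and in $W^{1,2}_{\rm loc}$.

**Lemma 3.** *Let $V\Subset U$ be open and let $y\notin u(\partial V)$. Then $\deg(u,V,y)\ge0$. If $y\in u(V)$, then $\deg(u,V,y)\ge1$.*

*Proof.* Take a continuous $\varphi\ge0$ with $\int\varphi=1$ and $\varphi(y)>0$, supported in a closed disc that misses $u(\partial V)$. Apply (1) to the mollifications of $u$ and pass to the limit. This gives $\deg(u,V,y)=\int_V\varphi(u)J_u$, and both claims follow. ∎

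**Lemma 4.** *Every fibre of $u$ is locally finite. Hence $\operatorname{ind}_xu$ is defined, and is at least $1$, at every $x\in U$.*

*Proof.* After translating and rescaling the target, we may assume that the fibre is $Z=u^{-1}(0)$ and that $|u|<\frac12$.

*Step 1: if $B_R\Subset U$, then the concentric circle $\partial B_r$ misses $Z$ for almost every $r<R$.*

For $0<\varepsilon<\frac12$, the function $h_\varepsilon(y)=-\log(|y|^2+\varepsilon)$ is positive and superharmonic on $\{|y|\le\frac12\}$. So $\Phi_\varepsilon=-\log h_\varepsilon$ satisfies
$$
\Delta\Phi_\varepsilon=|\nabla\Phi_\varepsilon|^2-\frac{\Delta h_\varepsilon}{h_\varepsilon}\ \ge\ |\nabla\Phi_\varepsilon|^2 .
$$
Put $G=(\nabla\Phi_\varepsilon)\circ u$, which is bounded for each $\varepsilon$. Piola's identity
$$
\operatorname{div}\big((\operatorname{adj}Du)\,G\big)=(\Delta\Phi_\varepsilon)(u)\,J_u
$$
holds for smooth maps, and hence for $u$ in the sense of distributions. Test it with $\eta^2$, where $\eta\in C_c^\infty(U)$ equals $1$ on $B_R$:
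$$
c\,\|\eta G\|_2^2\le\int\eta^2(\Delta\Phi_\varepsilon)(u)J_u=-2\int\eta\,\nabla\eta\cdot(\operatorname{adj}Du)\,G\le2\|\nabla\eta\|_\infty\|Du\|_2\,\|\eta G\|_2 .
$$
So $\|\eta G\|_2$ is bounded independently of $\varepsilon$. Therefore
$$
\int_0^R\operatorname*{osc}_{\partial B_r}(\Phi_\varepsilon\circ u)\,dr\le\int_{B_R}|\nabla(\Phi_\varepsilon\circ u)|\le\|\eta G\|_2\|Du\|_2\le C,
$$
with $C$ independent of $\varepsilon$. The first inequality is clear for smooth functions and extends by mollification.

As $\varepsilon\to0$, we have $\Phi_\varepsilon(0)\to-\infty$, while $\Phi_\varepsilon(y)$ has a finite limit for $y\neq0$. So the oscillation tends to infinity on every circle that meets both $Z$ and its complement. By Fatou's lemma, almost every circle either misses $Z$ or lies in $Z$. Finally, $Z$ has measure zero, because $Du=0$ a.e. on a level set whereas $J_u>0$. This proves Step 1.

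*Step 2: counting.* By Step 1, every point of $U$ is the centre of arbitrarily small discs whose boundaries miss $Z$. Let $B\Subset U$ be such a disc, and let $x_1,\dots,x_k\in Z\cap B$ be distinct. Surround them by such discs $D_1,\dots,D_k\Subset B$ with disjoint closures. By Lemma 3,
$$
\deg(u,B,0)=\sum_{i=1}^k\deg(u,D_i,0)+\deg\Big(u,\,B\setminus\bigcup_i\overline D_i,\,0\Big)\ge k .
$$
Thus $Z\cap B$ is finite. The bound on the index also follows from Lemma 3. ∎

**Lemma 5.** *Let $p\in U$ and $d=\operatorname{ind}_pu$. Then $\operatorname{ind}_qu=1$ for all $q\ne p$ near $p$. Moreover, $u=u(p)+v^d$ near $p$, with $v$ continuous and injective.*

*Proof.* Assume that $u(p)=0$. Choose a disc $B\Subset U$ centred at $p$ such that $p$ is the only zero of $u$ in $\overline B$. The function $u(z)/(z-p)^d$ has winding number $0$ along $\partial B$. It therefore has a continuous logarithm $\psi$ on $\overline B\setminus\{p\}$. Set
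$$
v(z)=(z-p)\,e^{\psi(z)/d},\qquad v(p)=0 .
$$
Then $v^d=u$, so $v$ is also continuous at $p$. The formula shows that $\deg(v,B,0)=1$.

Let $q\ne p$ be so close to $p$ that $|v(q)|<\min_{\partial B}|v|$. The set $F=\{x\in B:v(x)=v(q)\}$ lies in a fibre of $u$, so it is finite. The map $w\mapsto w^d$ is an orientation-preserving diffeomorphism near $v(q)\neq0$. Hence $u$ and $v$ have the same index at each point of $F$, and
$$
1=\deg(v,B,v(q))=\sum_{x\in F}\operatorname{ind}_xu .
$$
Every term is at least $1$. So $F=\{q\}$ and $\operatorname{ind}_qu=1$. ∎

## 4. Proof of the Theorem

Fix $p\in M$ and a coordinate disc $\Omega\ni p$ with $\int_\Omega|K|\,dA<2\pi$. Put $n=-N$. By Lemma 1, $J_n=|K|\sqrt{\det g}$, so $n$ is continuous by Lemma 2.

Let $\chi$ be an orientation-preserving stereographic chart of $\mathbb S^2$ with $\chi(n(p))=0$. On a small disc $U\ni p$, the map $u=\chi\circ n$ satisfies (H). The antipodal map reverses orientation, so the indices of $u$ and $N$ are opposite.

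**(a)** By Lemma 4, the index is defined throughout $U$. By Lemma 5, a punctured neighbourhood of $p$ contains no branch point. Since $p\in M$ is arbitrary, the set of branch points is closed and discrete.

**(b)** A $C^2$ isometric immersion has no branch points, by Lemma 1 and the inverse function theorem. For any $f_k$ without branch points, the Gauss map $N_k$ is locally injective by Lemma 5 with $d=1$. It is then a local homeomorphism, by invariance of domain.

The maps $n_k=-N_k$ are bounded in $W^{1,2}(\Omega)$, and they converge to $n$ in $L^2$ by Rellich's theorem. They all have the same Jacobian as $n$, so Lemma 2 makes them locally equicontinuous. Hence $n_k\to n$ locally uniformly.

Choose a disc $B\Subset U$ centred at $p$ such that $p$ is the only zero of $u$ in $\overline B$. Then choose $\delta>0$ and a concentric disc $B'\Subset B$ with
$$
|u|>\delta\ \text{ on }\partial B,\qquad |u|<\delta\ \text{ on }\overline{B'} .
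$$
For large $k$, the map $u_k=\chi\circ n_k$ is defined on $\overline B$, satisfies the same two inequalities, and has $\deg(u_k,B',0)=\operatorname{ind}_pu$. By the first inequality,
$$
u_k:\{x\in B:|u_k(x)|<\delta\}\longrightarrow\{|y|<\delta\}
$$
is a proper local homeomorphism. By the second, its domain contains the connected set $B'$. So $u_k$ is injective on $B'$.

Thus $u_k$ has at most one zero in $B'$, and such a zero has index $1$. Therefore
$$
1\le\operatorname{ind}_pu=\deg(u_k,B',0)\le1,
$$
and $p$ is not a branch point. ∎

## 5. Two complements

### Branch points of every order exist

The following result is [DKM, Theorems 1.4 and 5.3]. As in [SV] and [DKM], we glue sectors with alternating signs. The proof is shorter because classical asymptotic coordinates make the equations semilinear.

**Proposition 6.** *For every $p\in M$ and every integer $m\ge2$, some neighbourhood of $p$ has a $C^{1,1}$ isometric immersion with $\operatorname{ind}_pN=1-m$.*

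*Proof.* Use normal coordinates $z\in\mathbb C$ at $p$. Put $\kappa=\sqrt{-K}$ and $T_j=e^{i\pi j/m}$ for $j\in\mathbb Z/2m\mathbb Z$.

*One sector.* Fix $j$. We seek coordinates $z=\zeta(s,t)$ with $\zeta(s,0)=sT_j$ and $\zeta(0,t)=tT_{j+1}$, in which the Christoffel symbols satisfy
$$
\Gamma^1_{12}=-\tfrac12\partial_t\log\kappa,\qquad\Gamma^2_{12}=-\tfrac12\partial_s\log\kappa. \tag{3}
$$
Since $\nabla_s\zeta_t=\Gamma^1_{12}\zeta_s+\Gamma^2_{12}\zeta_t$, this is an equation $\zeta_{st}=Q(\zeta)(\zeta_s,\zeta_t)$, where $Q$ is a smooth family of real bilinear maps. Write
$$
\zeta(\varepsilon s,\varepsilon t)=\varepsilon\,\xi(s,t),\qquad \xi=sT_j+tT_{j+1}+\int_0^s\!\!\int_0^tw .
$$
The equation becomes $w=\varepsilon Q(\varepsilon\xi)(\xi_s,\xi_t)$. Each of $\xi,\xi_s,\xi_t$ is a continuous affine function of $w$ in $C^4([-1,1]^2)$. So for small $\varepsilon$ the right side is a contraction of the closed unit ball of that space. Its fixed point gives positively oriented $C^5$ coordinates near $0$.

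In these coordinates, let $\mathrm{II}_j$ have zero diagonal entries and off-diagonal entry $\mu=(-1)^j\kappa\sqrt{\det g}$. The Gauss equation holds. The Codazzi equations read
$$
\mu_s=(\Gamma^1_{11}-\Gamma^2_{12})\mu,\qquad \mu_t=(\Gamma^2_{22}-\Gamma^1_{12})\mu .
$$
They follow from (3), because $\partial_i\log\sqrt{\det g}=\Gamma^1_{i1}+\Gamma^2_{i2}$. Bonnet's theorem gives a $C^3$ isometric immersion $f_j$ near $0$ with second fundamental form $\mathrm{II}_j$. Normalize it so that $f_j(0)=0$ and $df_j(0)$ is the inclusion $\mathbb C\subset\mathbb C\times\mathbb R$.

*Gluing.* The ray $\mathbb R_+T_j$ is the $s$-axis for $f_j$ and the $t$-axis for $f_{j-1}$. Along it,
$$
\mathrm{II}_j(T_j,\cdot)=(-1)^j\kappa\,dA(T_j,\cdot)=\mathrm{II}_{j-1}(T_j,\cdot). \tag{4}
$$
So $(f_j,df_j,N_j)$ and $(f_{j-1},df_{j-1},N_{j-1})$ solve the same Gauss–Weingarten ODE along the ray, with the same initial value. They therefore agree there. Setting $f=f_j$ on the sector between $T_j$ and $T_{j+1}$ defines a $C^{1,1}$ isometric immersion.

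*The index.* On this sector, the projection of $N$ to $\mathbb C$ is $A_jz+O(|z|^2)$, with $A_j$ real linear. By (4),
$$
A_jT_j=-(-1)^j\,i\kappa(0)\,T_j,\qquad A_jT_{j+1}=e^{i(\pi/m-\pi)}A_jT_j .
$$
So $A_jz$ does not vanish on the segment $[T_j,T_{j+1}]$, and its argument changes there by $\pi/m-\pi$. The $2m$ segments give total winding number $1-m$. The error $O(|z|^2)$ does not change this on a small copy of the polygon. ∎

### Finite-bending immersions are $C^1$

**Proposition 7.** *Every finite-bending immersion of a surface with $K<0$ is continuously differentiable.*

*Proof.* Take $U$ and $u$ as in Section 4, and let $B_R(x)\Subset U$. For $r<R$, the point $u(x)$ lies in the convex hull of $u(\partial B_r(x))$. Otherwise the winding number about $u(x)$ would vanish, contrary to Lemma 3. Hence, for almost every $r$,
$$
\max_{\partial B_r(x)}|u-u(x)|^2\le2\pi r\int_{\partial B_r(x)}|Du|^2 .
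$$
Since $\chi$ is bi-Lipschitz on $n(U)$, integration gives
$$
\int_{B_R(x)}\frac{|N(z)-N(x)|^2}{|z-x|^2}\,dz\le C\int_{B_R(x)}|DN|^2 . \tag{5}
$$

Let $P_x$ be the orthogonal projection onto $N(x)^\perp$. By (2),
$$
|P_xD^2f|\le C\big(1+|DN|\,|N-N(x)|\big).
$$
Almost every $x$ is a Lebesgue point of $Df$ with $P_xDf(x)=Df(x)$. At such a point, apply the standard potential estimate to $z\mapsto P_xDf(z)$, and then use Cauchy–Schwarz and (5):
$$
\Big|Df(x)-\frac{P_x}{\pi R^2}\int_{B_R(x)}Df\Big|\le C\int_{B_R(x)}\frac{|P_xD^2f(z)|}{|z-x|}\,dz\le C\Big(R+\int_{B_R(x)}|DN|^2\Big).
$$
The right side tends to $0$ as $R\to0$, uniformly in $x$. The projected average on the left is continuous in $x$, because $N$ is continuous. So $Df$ agrees almost everywhere with a locally uniform limit of continuous functions. ∎
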